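# Order determination in general vector autoregressions, uniformly in the roots and with no prior bound on the order

Claude

*Autonomous unpublished manuscript*

**Abstract:** The theory for selecting the lag length of an autoregression usually holds the parameters fixed and takes the largest candidate order to be fixed or small relative to the sample. Both restrictions are removed here. The likelihood ratio statistics for redundant lags are shown to satisfy an exponential tail bound of chi-squared type in finite samples. The bound holds simultaneously for all orders up to the point where the regressors nearly exhaust the sample, and uniformly over stationary, near-integrated and explosive processes with deterministic terms. It follows that the usual least squares information criteria are uniformly consistent, and that the Schwarz and Hannan–Quinn estimators are strongly consistent, with no prior bound on the order. The innovations are independent, sub-Gaussian and have a density. The proofs use the volume of the set of polynomials with bounded Mahler measure.

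*Keywords and phrases:* autoregression, explosive roots, information criteria, lag length, Mahler measure, uniform consistency.

## 1. Introduction

The lag length of an autoregression is normally chosen before anything else is known about the process. A theory for this choice should therefore rely neither on the position of the characteristic roots nor on a known bound for the order. Nielsen [13] showed that the roots do not matter in the limit, for a fixed parameter value and a fixed bound. This leaves two questions. Can the sample size needed become arbitrarily large as the roots approach the unit circle or each other? And how far can the search over orders be extended? Both are answered in this paper.

Consider a $p$-dimensional series generated by
$$X_t=\sum_{l=1}^{k_0}A_lX_{t-l}+\mu D_t+\varepsilon_t,\qquad t=1,\dots,N,\tag{1.1}$$
where $D_t$ is deterministic and $A_{k_0}\ne0$ if $k_0\ge1$. The orders $k=0,\dots,K$ are fitted by unrestricted least squares on the common sample $t=K+1,\dots,N$, of length $T=N-K$. Let $\hat\Omega_k$ be the matrix of residual sums of squares and products divided by $T$. The Gaussian log likelihood ratio statistic for order $j$ against order $k$ is
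$$\mathsf{LR}(j,k)=T\log\det\hat\Omega_j-T\log\det\hat\Omega_k .$$
The order estimator $\hat k$ is a minimiser of
$$\Phi_k=\log\det\hat\Omega_k+k\,\frac{f(T)}{T},\qquad k=0,\dots,K.\tag{1.2}$$
The choice $f(T)=p^2\log T$ is due to Schwarz [20], and penalties proportional to $\log\log T$ to Hannan and Quinn [10].

The main result is that, outside an event of probability $Ce^{-x}$,
$$\mathsf{LR}(k_0,k)\le C\,\frac{k-k_0+x}{1-pk/T}\qquad\text{for all }k_0<k\le K.$$
The constant $C$ depends on the coefficients only through an arbitrary upper bound for the moduli of the roots. The value of $K$ is restricted only by $T-pK\ge C$. Since there are more regressors than observations once $pK>T$, this is essentially the whole range of orders that can be fitted.

For fixed $K$, non-stationary processes were studied by Paulsen [16], Tsay [23], Pötscher [18], Wei [25] and Nielsen [13, 14]. For increasing $K$, the results for stationary processes in An, Chen and Hannan [1], Hannan and Deistler [9] and Jirak [11] keep $K$ below $\sqrt T$. Consistency without a prior bound is known for Markov chains on a finite alphabet, see Csiszár and Shields [4] and van Handel [24].

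Two obstacles prevent an extension of the usual proofs. First, if $K$ is proportional to $T$, the smallest eigenvalue of the sample covariance matrix of the lags tends to zero even for Gaussian white noise, see Onatski and Kargin [15]. Secondly, least squares is inconsistent when an explosive root has geometric multiplicity above one, see [2, 14, 17, 19]. The two maximised likelihoods in $\mathsf{LR}(k_0,k)$ can then each exceed the likelihood at the true parameter by an amount exponential in $T$, so they cannot be bounded separately.

The first obstacle is handled by the method of mixtures, see de la Peña, Klass and Lai [5], with Lebesgue measure as the mixing measure. Szegő's inequality reduces the resulting integral to the volume of the unit ball of the Mahler measure, which was computed by Chern and Vaaler [3]. No eigenvalue bound for the high-order lags is needed. The second obstacle is handled by running the explosive component backwards in time. After normalisation by its own sample covariance, its transition matrix is almost a contraction, whatever the degree of singularity. The decomposition by roots follows Lai and Wei [12] and Nielsen [13, 14]. Filters built from powers of the roots, as in Lemma 3.4, appear in [21] and [7].

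Throughout, $|\cdot|$ is the Euclidean norm of a vector, a matrix or the coefficients of a polynomial, and $\|\alpha\|$ is the operator norm of a matrix $\alpha$. For a series $y_t$ on the effective sample, $\|y\|^2=\sum_t|y_t|^2$. Inequalities between symmetric matrices refer to the semidefinite order.

## 2. Results

### 2.1. Assumptions and notation

The innovations are independent and identically distributed, with mean zero and positive definite variance $\Omega$. For some $\kappa\ge1$ and all $u\in\mathbb R^p$, the variable $\tilde\varepsilon=\Omega^{-1/2}\varepsilon_1$ satisfies
$$\mathsf E\exp(u'\tilde\varepsilon)\le\exp(\kappa|u|^2/2),\tag{2.1}$$
$$|\mathsf E\exp(iu'\tilde\varepsilon)|\le(1+|u|^2)^{-1/\kappa},\quad\text{and $\tilde\varepsilon$ has a density bounded by }\kappa.\tag{2.2}$$
This covers the normal distribution and any sub-Gaussian distribution with a bounded density of bounded variation. As in [13], the deterministic term, which may be absent, satisfies
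$$D_t=\mathbf DD_{t-1},\quad\text{where all eigenvalues of $\mathbf D$ have modulus one.}\tag{2.3}$$
The starting values $X_0,\dots,X_{1-k_0}$ are arbitrary. They may depend on the innovations, so non-causal stationary solutions are included. The characteristic roots are the eigenvalues of the companion matrix of (1.1). Finally, let
$$\delta_k=1-pk/T.$$

### 2.2. Likelihood ratio statistics

**Theorem 2.1.** *Suppose (2.1)–(2.3) hold and the characteristic roots have modulus at most $\bar\rho$, where $1\le\bar\rho<\infty$. There is a constant $C$, depending only on $p,k_0,\dim\mathbf D,\kappa,\bar\rho$, such that for $T-pK\ge C$ and $1\le x\le T$,*
$$\mathsf P\Big\{\mathsf{LR}(k_0,k)\le \frac{C(k-k_0+x)}{\delta_k}\ \text{ for all }k_0<k\le K\Big\}\ge1-Ce^{-x}.$$

The parameters may change with $T$. Roots may thus approach the unit circle from either side at any rate, or coalesce with any Jordan structure. The form $k-k_0+x$ is that of a tail bound for the $\chi^2\{p^2(k-k_0)\}$ distribution, which is the limit for fixed $k$. The finite-sample results in [6, 19, 22] concern the estimation error at a given order, and their upper bounds exclude the singular explosive case.

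For a fixed parameter value, the fluctuations along a sample path can be bounded with the sharp leading constant.

**Theorem 2.2.** *Suppose (2.1)–(2.3) hold, and let $K=K_N$ be deterministic with $T-pK\to\infty$. For each $\eta>0$ there is a finite random variable $C'$ such that, almost surely, for all large $N$,*
$$\mathsf{LR}(k_0,k)\le(2+\eta)\log\log T+\frac{C'(k-k_0)}{\delta_k}\qquad\text{for all }k_0<k\le K.$$

### 2.3. Information criteria

Under-estimation can only be excluded if the last coefficient is not too small. Put $a=\|\Omega^{-1/2}A_{k_0}\Omega^{1/2}\|$, with $a=1$ if $k_0=0$.

**Theorem 2.3.** *Suppose (2.1)–(2.3) hold and $\sum_l\|\Omega^{-1/2}A_l\Omega^{1/2}\|\le\bar a$. There are constants $c,C>0$, depending only on $p,k_0,\dim\mathbf D,\kappa,\bar a$, such that if $k_0\le K<T/p$ and*
$$C/\delta_K\le f(T)\le c\,a^2T,$$
*then $\mathsf P(\hat k\ne k_0)\le C\exp\{-cf(T)\}$.*

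**Theorem 2.4.** *Suppose (2.1)–(2.3) hold, with fixed parameters. Let $K=K_N\ge k_0$ be deterministic, and suppose $0<f(T)=\mathrm o(T)$ and $\delta_Kf(T)\to\infty$. Then*

(i) *$\hat k\to k_0$ in probability;*

(ii) *$\hat k\to k_0$ almost surely if also $\liminf f(T)/\log\log T>2$.*

In particular, the Schwarz estimator and the Hannan–Quinn estimator with $f(T)=2\gamma p^2\log\log T$, $\gamma>1$, are strongly consistent for all roots when $K=\lfloor(1-\eta)N/(p+1)\rfloor$, for any $0<\eta<1$. Strong consistency for general unit roots and deterministic terms was posed as an open problem in [13], with $K$ fixed. For comparison, Jirak [11] obtains weak consistency for stationary scalar processes and Yule–Walker estimates. His range is $K=\mathrm O(T^\nu)$, $\nu<1/2$, for the Schwarz penalty, and logarithmic for the Hannan–Quinn penalty.

**Remark 2.5.** The conditions on the penalty are sharp. Consistency requires $f(T)\to\infty$, because $\mathsf{LR}(k_0,k_0+1)$ has a $\chi^2$ limit, and the constant 2 cannot be lowered, by [10]. The exponent in Theorem 2.3 has the optimal order when $f(T)$ is proportional to $a^2T$. Indeed, the Kullback–Leibler divergence from scalar Gaussian white noise to a first order autoregression with coefficient $a$, started at zero, is at most $a^2N/2$. Any estimator therefore errs with probability at least $\frac14\exp(-a^2N/2)$ under one of the two.

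**Remark 2.6.** The conditions on the innovations are stronger than the martingale difference conditions of [13]. No claim is made here for heavy-tailed or dependent innovations, and the constants have not been optimised.

## 3. Proofs

### 3.1. Notation and auxiliary results

By invariance take $\Omega=I$, and extend the innovations to an i.i.d. sequence indexed by $\mathbb Z$. Except in the proof of Theorem 2.2 and the lemmas preparing it, time is renumbered so that the effective sample is $t=1,\dots,T$. The positive constants $c,C$ may change from line to line and depend only on the quantities listed in the theorem being proved. The sample size $T$ exceeds such a constant.

Write $[Z_t]\subset\mathbb R^T$ for the span of the coordinates of a series, $P_{\mathcal A}$ for the orthogonal projection on $\mathcal A$, and $\mathcal H_k=[X_{t-1},\dots,X_{t-k},D_t]$. For $k\ge k_0$, the matrix $T\hat\Omega_k$ is the Gram matrix of the residual of $\varepsilon$ on $\mathcal H_k$. The state $S_t=(X_t',\dots,X_{t-k_0+1}',D_{t+1}')'$ satisfies $S_t=\mathbf SS_{t-1}+B\varepsilon_t$, and
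$$\mathcal H_{k_0}=[S_{t-1}],\qquad \mathcal H_{k_0+n}\subset[\varepsilon_{t-1},\dots,\varepsilon_{t-n},S_{t-n-1}].\tag{3.1}$$

A *block* is a component of $S_t$ obtained by block-diagonalising $\mathbf S$ according to a partition of its distinct eigenvalues. A block with no zero eigenvalue may be dated $t-1$ instead of $t-n-1$ in (3.1). Let $d=\max(1,\dim S_t)$. The polynomial of a block, or of $\mathbf S$, is
$$\chi(z)=\prod_{i=1}^d(1-\lambda_iz),$$
where its eigenvalues are padded with zeros. With $L$ the lag operator, the Cayley–Hamilton theorem shows that $\chi(L)$ turns the block at time $t$ into a linear function of $\varepsilon_t,\dots,\varepsilon_{t-d+1}$.

For $v(z)=\sum_jv_jz^j$ with $v_j\in\mathbb R^p$, write $v(L)'\varepsilon_t=\sum_jv_j'\varepsilon_{t-j}$. Let $A(z)=I-\sum_lA_lz^l$. If $y_t=\sum_{j\le k_0}c_j'X_{t-j}+c_D'D_t$ and $\chi$ is the polynomial of $\mathbf S$, then
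$$\chi(L)y_t=v(L)'\varepsilon_t\quad(t>d),\qquad \deg v\le d,\qquad v(z)'A(z)=\chi(z)\sum_jc_j'z^j.\tag{3.2}$$
Thus $v\neq0$ unless all $c_j$ vanish. In particular, $v\ne0$ for every non-zero combination of the coordinates of a block with no eigenvalue on the unit circle.

By Bernstein's inequality,
$$\sum_{|t|\le T}|\varepsilon_t|^2\le CT\tag{3.3}$$
with probability at least $1-e^{-3T}$. Likewise, with probability at least $1-Ce^{-cT}$,
$$\tfrac12T|v|^2\le\sum_{t=d+1}^T\{v(L)'\varepsilon_t\}^2\le\sum_{t=1}^T\{v(L)'\varepsilon_t\}^2\le2T|v|^2\qquad\text{whenever }\deg v\le d.\tag{3.4}$$

Define the Mahler measure
$$M(v)=\exp\Big\{\frac1{2\pi}\int_0^{2\pi}\log|v(e^{i\omega})|\,d\omega\Big\}.$$

**Lemma 3.1.** *Consider polynomials $v$ of degree less than $q$.*

(i) *$|v_0|\le M(v)$ and $|v|\le\sqrt p\,2^qM(v)$.*

(ii) *If $\Sigma_n$ is the variance of $n$ consecutive values of $v(L)'\varepsilon_t$ and $s>0$, then $\det(I+s\Sigma_n)\ge\{1+sM(v)^2\}^n$.*

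(iii) *The set $\{M(v)\le1\}\subset\mathbb R^{pq}$ has volume at most $(C/q)^{pq/2}$.*

*Proof.* (i) The first bound holds since $\log|v(z)|$ is subharmonic. The second is Mahler's bound for the coefficients, applied to each coordinate.

(ii) The left side is a product of $n$ prediction variances for a stationary process with spectrum $1+s|v(e^{i\omega})|^2$. By the Szegő–Kolmogorov formula each is at least the geometric mean of that spectrum. Now apply Jensen's inequality to the convex function $u\mapsto\log(1+se^u)$.

(iii) Each coordinate of $v$ has measure at most $M(v)$, so it suffices to take $p=1$ and $q\ge2$. By Chern and Vaaler ([3], Corollary 2), see also [8], the volume is then
$$2^q\prod_{j=1}^{s}\frac q{2j+1}\ \prod_{j=1}^s\Big(\frac{2j}{2j+1}\Big)^{q-1-2j},\qquad s=\lfloor q/2\rfloor-1.$$
The first product is at most $(q/2)^s/s!\le e^{q/2}$. The second is at most $\exp\{s-q\sum_{j\le s}(2j+1)^{-1}\}\le(C/q)^{q/2}$. ∎

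**Lemma 3.2.** *There is a $\beta\in(0,1]$, depending only on $p,\kappa$, such that for any stack $\boldsymbol\varepsilon$ of distinct innovations and any matrix $\Psi$,*
$$\mathsf E\exp(-|\Psi\boldsymbol\varepsilon|^2/2)\le\det(I+\Psi\Psi')^{-\beta}.$$

*Proof.* Write $\Psi\boldsymbol\varepsilon=\sum_t\Psi_t\varepsilon_t$ and let $g$ be an independent standard normal vector. By (2.2), the left side equals
$$\mathsf E\exp(ig'\Psi\boldsymbol\varepsilon)\le\mathsf E\prod_t(1+|\Psi_t'g|^2)^{-1/\kappa}.$$
Let the $\tau_t$ be independent copies of $\tau=\min(2\gamma,1)$, where $\gamma$ is gamma distributed with shape $1/\kappa$. Then $(1+u)^{-1/\kappa}\le\mathsf Ee^{-\tau u/2}$, so integrating out $g$ gives the bound $\mathsf E\det(I+\sum_t\tau_t\Psi_t\Psi_t')^{-1/2}$.

Put $V_t=\Psi_t'(I+\sum_{s<t}\Psi_s\Psi_s')^{-1}\Psi_t$. Adding one term at a time and using $\tau_s\le1$ shows that the determinant is at least $\prod_t(1+\tau_t\|V_t\|)$. The function $\mathsf E(1+\tau u)^{-1/2}$ is below one for $u>0$, has negative derivative at zero, and decays polynomially. It is therefore at most $(1+u)^{-p\beta}$ for some $\beta$. Finally, $\prod_t(1+\|V_t\|)^p\ge\prod_t\det(I+V_t)=\det(I+\Psi\Psi')$. ∎

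### 3.2. Analysis of $\hat\Omega_k$

The residual variance stays away from zero even when the regressors take up most of the sample.

**Lemma 3.3.** *If $k\ge k_0$ and $T-pk\ge C$, then $\lambda_{\min}(\hat\Omega_k)\ge\exp(-C/\delta_k)$ with probability at least $1-2e^{-3T}$.*

*Proof.* Put $n=T-d$ and $q=k-k_0+d+1$, so that $n-pq\ge\delta_kT/2$. Define the quadratic forms
$$Q(v)=\sum_{t=d+1}^T\{v(L)'\varepsilon_t\}^2,\qquad R(u)=\min\{Q(v):v_0=u,\ \deg v<q\}.$$
Let $\chi$ be the polynomial of $\mathbf S$. By (3.1), the filter $\chi(L)$ maps the residual of $u'\varepsilon$ on $\mathcal H_k$ to a series $v(L)'\varepsilon_t$ with $v_0=u$ and $\deg v<q$. The filter has norm at most $(1+\bar\rho)^d$, so $Tu'\hat\Omega_ku\ge cR(u)$.

For $0<s\le1$, let $\mathcal B$ be the event that (3.3) holds and $R(u)\le sT$ for some unit vector $u$. On the set (3.3), the joint density of the innovations involved is at most $e^{CT}$ times the standard normal density. At the cost of this factor, $\mathsf P(\mathcal B)$ may therefore be computed for normal innovations. Consider
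$$\mathcal I=\int_{|v_0|\ge1}\exp\{-Q(v)/(2s)\}\,dv,$$
an integral over a subset of $\mathbb R^{pq}$. By normality and Lemma 3.1,
$$\mathsf E\,\mathcal I\le s^{n/2}\int_{M(v)\ge1}M(v)^{-n}dv\le s^{n/2}\,\frac{pq}{n-pq}\Big(\frac Cq\Big)^{pq/2}.$$

On $\mathcal B$, integrate first over $v_1,\dots,v_{q-1}$. By (3.3) and Hadamard's inequality this gives at least $(cs/T)^{p(q-1)/2}\exp\{-R(v_0)/(2s)\}$. Then integrate $v_0$ over the ball with centre $2u$ and radius $\sqrt s$. On that ball $|v_0|\ge1$ and $R(v_0)\le CsT$. Hence $\mathcal I\ge e^{-CT}(s/T)^{pq/2}$ on $\mathcal B$.

Since $(T/q)^{pq/2}\le e^{pT/2}$, Markov's inequality gives
$$\mathsf P(\mathcal B)\le e^{CT}s^{(n-pq)/2}\le e^{CT}s^{\delta_kT/4}.$$
Take $s=\exp(-C_1/\delta_k)$ with $C_1$ large. ∎

### 3.3. Analysis of $\hat\Omega_{k_0}-\hat\Omega_k$

#### 3.3.1. The non-explosive regressors

For a real polynomial $\chi(z)=\prod_{i=1}^d(1-\lambda_iz)$ and an integer $m>d$, define
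$$\mathcal N(\chi,m)=\Big\{y\in\mathbb R^T:\ \chi(L)y_t=v(L)'\varepsilon_t\text{ for }d<t\le T,\text{ for some }v(z)=\sum_{j=1}^mv_jz^j\Big\}.$$
If $n+d\le m$, this space contains $\varepsilon_{t-1},\dots,\varepsilon_{t-n}$ and any block with polynomial $\chi$ dated $t-n-1$.

Let $\iota_s$ be the $s$th unit vector in $\mathbb R^T$. A *test vector* $\xi$ is of one of two types:

(a) a coordinate of the series $\varepsilon_{t+j}1_{(t+j\le T)}$, where $j\ge0$;

(b) $\sqrt T\iota_s$, where $s\ge T/2$.

**Lemma 3.4.** *Suppose $|\lambda_i|\le e^{m/T}$ for all $i$ and $d<m\le cT$. Let $P$ be the projection on $\mathcal N(\chi,m)$. There is an event $\mathcal G$ of probability at least $1-2e^{-m}$ such that, for every test vector $\xi$,*
$$\mathsf E\{1_{\mathcal G}\exp(c\|P\xi\|^2)\}\le e^{Cm}.$$
*The constants depend only on $p,d,\kappa$.*

*Proof. Step 1: parametrisation.* Let $\mathcal E$ be the $d$-dimensional deterministic subspace corresponding to $v=0$. Expand $\psi(z)=v(z)/\chi(z)=\sum_j\psi_jz^j$. Let $\boldsymbol\varepsilon$ stack $\varepsilon_{1-m},\dots,\varepsilon_{T-1}$, and define a matrix $\Psi$, linear in $v$, by
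$$(\Psi\boldsymbol\varepsilon)_t=\sum_{j=1}^{t+m-1}\psi_j'\varepsilon_{t-j}.$$
The elements of $\mathcal N(\chi,m)$ are $y=h+\Psi\boldsymbol\varepsilon$ with $h\in\mathcal E$. Put
$$\bar\Psi=(I-P_{\mathcal E})\Psi,\qquad\Sigma=\bar\Psi\bar\Psi',\qquad\Delta(v)=\det(I+\Sigma),\qquad\sigma(v)=|\Psi|.$$

With $\beta$ from Lemma 3.2, let $b_0=pm+d+2$ and choose integers $b,l$ as follows.

- If $m\le T^{1/4}$, take $b=\lceil4b_0/\beta\rceil$ and $l=\lfloor T/(8db)\rfloor$.
- If $m>T^{1/4}$, take $b=T-d$ and $l=1$.

In both cases $\beta b/4\ge b_0$, $ml\le T$ and $T/l\le e^{Cm}$.

Let $\chi_l(z)=\prod_i(1-\lambda_i^lz)$. Since $\chi(z)$ divides $\chi_l(z^l)$, the function $\varphi(z)=\chi_l(z^l)\psi(z)$ is a polynomial of degree at most $m+dl$, and $\chi_l(L^l)y_t=\varphi(L)'\varepsilon_t$ for $t>dl$. This filter annihilates $\mathcal E$ and has norm at most $4^d$. Hence
$$\Delta(v)\ge\det\big[I+c\,\mathsf{Var}\{\varphi(L)'\varepsilon_t:dl<t\le T\}\big].\tag{3.5}$$

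Give the $pm$-dimensional space of $v$ the Euclidean norm $|v|_*=\sqrt T|\varphi|$ and the corresponding Lebesgue measure. The absolute coefficients of $1/\chi_l(z^l)$ up to degree $2T$ sum to at most $(1+2T/l)^de^{2m}$. Young's inequality applied to $\psi=\varphi/\chi_l(z^l)$ therefore gives
$$\sigma(v)\le e^{Cm}|v|_*.\tag{3.6}$$

*Step 2: a determinant bound.* Let $\Gamma$ be the matrix of the quadratic form $v\mapsto\|\bar\Psi\boldsymbol\varepsilon\|^2$ in orthonormal coordinates. The claim is that
$$\mathcal G=\{\det\Gamma\le e^{Cm}\}\quad\text{has probability at least }1-2e^{-m}.\tag{3.7}$$
Consider the $p(m-d)$ polynomials $v=\chi(z)z^ju$, where $1\le j\le m-d$ and $u$ is a coordinate vector. For these, $(\Psi\boldsymbol\varepsilon)_t=u'\varepsilon_{t-j}$, whose squared norm is at most $CT$ under (3.3). The corresponding $\varphi=\chi_l(z^l)z^ju$ form a unit triangular system, so these $v$ span a parallelepiped of volume at least $T^{p(m-d)/2}$.

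Complete them to a basis by $pd$ orthonormal vectors orthogonal to their span. For these remaining vectors, (3.6) and Markov's inequality give $\|\Psi\boldsymbol\varepsilon\|^2\le e^{Cm}$, outside an event of probability $e^{-m}$. Hadamard's inequality now gives (3.7).

*Step 3: an integral bound.* The claim is that
$$\int\{1+\sigma(v)\}^d\,\Delta(v)^{-\beta/4}\,dv\le e^{Cm}.\tag{3.8}$$
There is a positively homogeneous function $\nu(v)$ of degree one with
$$\Delta(v)\ge\{1+c\,\nu(v)^2/b\}^b,\qquad|v|_*\le e^{Cm}\nu(v),\qquad\operatorname{vol}\{\nu\le1\}\le(C/m)^{pm/2}.$$
If $m>T^{1/4}$, take $\nu(v)=\sqrt TM(v)$ and use (3.5) and Lemma 3.1.

If $m\le T^{1/4}$, take $\nu(v)=|v|_*$. In this case $\deg\varphi\le2dl$, and $(dl,T]$ contains $b$ intervals of length $l$ separated by gaps of length $2dl$. The values of $\varphi(L)'\varepsilon_t$ in different intervals are uncorrelated. Within each interval their variance matrix has trace $l|\varphi|^2\ge c|v|_*^2/b$. Restricting (3.5) to these intervals gives the lower bound for $\Delta(v)$.

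By (3.6) and homogeneity, and since $(1+u/b')^{-b'}$ decreases in $b'$, the integral in (3.8) is at most
$$e^{Cm}m^{-pm/2}\int_0^\infty(1+r)^dr^{pm-1}(1+cr^2/b_0)^{-b_0}\,dr.$$
The substitution $r=\sqrt{b_0}\,u$ bounds the last integral by $(Cm)^{(pm+d)/2}$. This proves (3.8).

*Step 4: exponential moments for fixed $v$.* The claim is that, for a small constant $\theta>0$ and $y=h+\Psi\boldsymbol\varepsilon$,
$$\mathsf E\int_{\mathcal E}\exp(\theta\xi'y-\tfrac12\|y\|^2)\,dh\le e^{Cm}\{1+\sigma(v)\}^d\Delta(v)^{-\beta/4}.\tag{3.9}$$

Suppose $\xi$ is of type (a). Since $y_t$ depends only on innovations before time $t$, condition (2.1) gives $\mathsf E\exp(2\theta\xi'y-\frac12\|y\|^2)\le1$ when $4\kappa\theta^2\le1$. By the Cauchy–Schwarz inequality,
$$\mathsf E\exp(\theta\xi'y-\tfrac12\|y\|^2)\le\{\mathsf E\exp(-\tfrac12\|y\|^2)\}^{1/2}.$$
The expectation on the right is at most $\Delta(v)^{-\beta}$, by Lemma 3.2 and $\|y\|\ge\|\bar\Psi\boldsymbol\varepsilon\|$. It is also at most $2\exp[-c\|h\|^2/\{1+\sigma(v)^2\}]$, because the component of $\Psi\boldsymbol\varepsilon$ along $h$ is sub-Gaussian with variance at most $\sigma(v)^2$. Take the geometric mean of these two bounds and integrate over $h$ to get (3.9).

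Suppose $\xi=\sqrt T\iota_s$ is of type (b). The integral over $h$ equals
$$(2\pi)^{d/2}\exp\big(\tfrac12\theta^2\xi'P_{\mathcal E}\xi+\theta\xi'\bar\Psi\boldsymbol\varepsilon-\tfrac12\|\bar\Psi\boldsymbol\varepsilon\|^2\big).$$
Write $\xi'\bar\Psi\boldsymbol\varepsilon=u_1'\boldsymbol\varepsilon+u_2'\bar\Psi\boldsymbol\varepsilon$, where $u_1=\bar\Psi'(I+\Sigma)^{-1}\xi$ and $u_2=\Sigma(I+\Sigma)^{-1}\xi$. Then $|u_1|^2+|u_2|^2=\xi'\Sigma(I+\Sigma)^{-1}\xi$. Use $\theta u_2'\bar\Psi\boldsymbol\varepsilon\le\theta^2|u_2|^2+\frac14\|\bar\Psi\boldsymbol\varepsilon\|^2$, followed by the Cauchy–Schwarz inequality, (2.1) and Lemma 3.2. The left side of (3.9) is then at most
$$C\exp(C\theta^2T\ell_s)\,\Delta(v)^{-\beta/2},\qquad \ell_s=\iota_s'\{P_{\mathcal E}+\Sigma(I+\Sigma)^{-1}\}\iota_s.$$
It therefore suffices to show that
$$T\ell_s\le C\{m+\log\Delta(v)\}.\tag{3.10}$$

For deterministic $h\in\mathcal E$ and $x$, let $y=h+\Psi x$ and $q_n(h,x)=\sum_{t\le n}y_t^2+|x|^2$. Partitioned inversion gives $\ell_s=\sup y_s^2/q_T$. Thus $\ell_s\le\ell(s)$, where $\ell(n)=\sup y_n^2/q_n$. The pairs $(y,x)$ are the solutions of $\chi(L)y_t=v(L)'x_t$, $t>d$. Shifting a solution by one period shows that $\ell(n+1)\le\ell(n)$.

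The determinant of the form $q_n$ is $E_n\Delta_n$, where $E_n$ is the Gram determinant of a basis of $\mathcal E$ over $t\le n$, and $\Delta_n$ is the determinant of $x\mapsto\min_hq_n$. Hence $1\le\Delta_n\le\Delta(v)$. Moreover, $\det q_{n-1}/\det q_n=1-\ell(n)$. With $n_0=\lfloor T/4\rfloor$ and $n_1=\lfloor T/2\rfloor$, this gives
$$(n_1-n_0)\ell_s\le\sum_{n=n_0+1}^{n_1}\ell(n)\le\log\Delta(v)+\log(E_{n_1}/E_{n_0}).$$
Each $h\in\mathcal E$ satisfies $\chi_j(L^j)h_t=0$ for $t>dj$, where $j=\lfloor n_0/d\rfloor$. The coefficients of this recursion are at most $e^{Cm}$, and a bounded number of iterations reaches time $n_1$. So $\sum_{t\le n_1}h_t^2\le e^{Cm}\sum_{t\le n_0}h_t^2$, and $E_{n_1}/E_{n_0}\le e^{Cm}$. This proves (3.10).

*Step 5: mixing.* A Gaussian integration gives
$$\iint\exp(\theta\xi'y-\tfrac12\|y\|^2)\,dh\,dv=(2\pi)^{(pm+d)/2}(\det\Gamma)^{-1/2}\exp(\tfrac12\theta^2\|P\xi\|^2),$$
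the integral being infinite if $\Gamma$ is singular. By (3.8) and (3.9) its expectation is at most $e^{Cm}$. Now use (3.7). ∎

#### 3.3.2. The explosive regressors

The explosive block will be normalised by a random matrix. The next lemma provides bounds that depend only on the eigenvalues, and so are not random.

**Lemma 3.5.** *Let $F$ be a square matrix of dimension at most $d$, with eigenvalues $\lambda_i$ and $\gamma=\min_i(1-|\lambda_i|^2)>0$. Suppose $FF'+gg'\le(1+\gamma)I$ for a matrix $g$. There is a probability distribution $(\pi_j)_{j\ge0}$, depending only on the $|\lambda_i|$, such that*
$$\pi_j\le\frac C{j+1},\qquad\|g'F^jg\|\le C\pi_j,\qquad\|F^jg\|\le C\gamma^{-1/2}\pi_j,$$
*where $C$ depends only on $d$.*

*Proof.* Use a unitary basis in which $F$ is upper triangular, and put $s_i=1-|\lambda_i|$. Then $1+\gamma-|\lambda_i|^2\le4s_i$, so row $i$ of $g$ has norm at most $2\sqrt{s_i}$. Each $2\times2$ principal submatrix of $F$ has squared norm at most $1+\gamma$. Taking a determinant shows that, for $i<i'$,
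$$|F_{ii'}|^2\le(1+\gamma-|\lambda_i|^2)(1+\gamma-|\lambda_{i'}|^2)\le16s_is_{i'}.$$

Expand $g'F^jg$ over increasing paths $i_1<\dots<i_r$. A path contributes at most
$$4^r\sum_{n_1+\dots+n_r=j-r+1}\ \prod_{e=1}^rs_{i_e}(1-s_{i_e})^{n_e}.$$
The sum is the probability that $r-1$ plus a sum of $r$ independent geometric variables equals $j$. Let $\pi$ be the average of these distributions over all paths. This gives the bound on $g'F^jg$. For $F^jg$, one factor $\sqrt{s_{i_1}}\ge\sqrt{\gamma/2}$ is missing.

Finally, one of the geometric variables must be at least $(j-r+1)/r$, and $s(1-s)^n\le1/(n+1)$. Hence $\pi_j\le C/(j+1)$. ∎

**Lemma 3.6.** *Let $k=k_0+n\le K$, with $n\ge0$, $x\ge1$ and $n+x\le cT$. There is a block $W_t$, possibly empty, with the following property. With probability at least $1-Ce^{-n-x}$, the bounds (3.4) hold and the residual $r$ of $\varepsilon$ on $[W_{t-1}]$ satisfies*
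$$\|P_{\mathcal H_k}r\|^2\le C(n+x).$$

*Proof.* Let $R$ be a large integer, to be chosen below. Until then the constants $C$ do not depend on $R$. Let $m_0=\lceil n+x\rceil+d$. Since $\mathbf S$ has at most $d$ eigenvalues, there is an $m\in\{m_0,Rm_0,\dots,R^dm_0\}$ such that no eigenvalue has $m<T\log|\lambda|\le Rm$. Taking the constant $c$ in the statement small makes $Rm/T$ as small as needed.

Let $W_t$ be the block with $T\log|\lambda|>Rm$, and let $\chi$ be the polynomial of the complementary block. Write $\mathcal W=[W_{t-1}]$, $\mathcal N=\mathcal N(\chi,m)$ and $P=P_{\mathcal N}$. By (3.1),
$$\mathcal W\subset\mathcal H_{k_0}\subset\mathcal H_k\subset\mathcal N+\mathcal W.$$
Assume (3.4). All bounds taken from Lemma 3.4 below hold outside an event of probability $Ce^{-m}$. In particular $\|P\varepsilon\|^2\le Cm$, which settles the case where $W_t$ is empty.

*Step 1: normalisation.* Invert $W_t=\mathbf WW_{t-1}+B_W\varepsilon_t$ to get
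$$W_{t-1}=Y_t+G\varepsilon_t,\qquad Y_t=FW_t,\qquad F=\mathbf W^{-1},\qquad G=-FB_W.\tag{3.11}$$
By (3.2) and (3.4), the matrix $\sum_tW_{t-1}W_{t-1}'$ is non-singular. Change coordinates so that it equals $I$. This leaves the eigenvalues of $F$ unchanged, and they satisfy $\gamma=\min_i(1-|\lambda_i|^2)\ge Rm/T$.

In reversed time, (3.11) is a stable recursion, so Lemma 3.4 applies with the polynomial of $F$. Apply it first to $(W_T,\dots,W_1)$, with innovations $\varepsilon^*_s=\varepsilon_{T+1-s}$ and test vectors of type (a). Apply it next to $(W_{T-1},\dots,W_0)$, with innovations $\varepsilon^*_s=\varepsilon_{T-s}$ and test vector $\sqrt T\iota_T$. This gives
$$\|P_{[W_t]}\varepsilon\|^2\le Cm,\qquad|W_0|^2\le Cm/T.\tag{3.12}$$

*Step 2: $F$ is almost a contraction.* Put $J=\sum_t\varepsilon_t\varepsilon_t'$, $\Theta=\sum_t\varepsilon_tY_t'$ and $\Gamma_Y=\sum_tY_tY_t'$. For any vector $u$, (3.11), (3.12) and (3.4) give
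$$\begin{aligned}|u|^2&=u'\Gamma_Yu+u'GJG'u+2u'G\Theta u\\&\ge u'\Gamma_Yu+\tfrac12T|G'u|^2-C\sqrt m\,|G'u|\,(u'\Gamma_Yu)^{1/2}\\&\ge(1-Cm/T)\,u'\Gamma_Yu+\tfrac14T|G'u|^2.\end{aligned}$$
In particular $\Gamma_Y\le2I$, so that
$$|\Theta|^2\le Cm.\tag{3.13}$$
Further,
$$\Gamma_Y=F(I-W_0W_0')F'+Y_TY_T'\ge(1-Cm/T)FF'+Y_TY_T'.$$
With $g_1=\frac12\sqrt TG$ and $g=(g_1,Y_T)$, it follows that $FF'+gg'\le(1+Cm/T)I$. So Lemma 3.5 applies for large $R$, and its distribution $\pi$ is deterministic.

*Step 3: projections on $\mathcal N$.* Iterating (3.11) gives
$$W_{t-1}=T^{-1/2}\sum_{j=0}^{T-1}F^jg\,\zeta^{(j)}_t,\qquad\zeta_t^{(j)}=\begin{pmatrix}2\varepsilon_{t+j}1_{(t+j\le T)}\\ \sqrt T\,1_{(t=T-j)}\end{pmatrix}.\tag{3.14}$$
Lemma 3.4 and the convexity of $u\mapsto\exp(cu^2)$ show that
$$\sum_j\pi_j\|P(\varepsilon_{t+j}1_{(t+j\le T)})\|+\sum_{j\le T/2}\pi_j\|P\sqrt T\iota_{T-j}\|\le C\sqrt m.$$
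Also $T\sum_{j>T/2}\pi_j^2\le C$, which bounds the squared norm of the remaining indicator terms. Consequently,
$$\Big\|P\sum_jC_j\zeta^{(j)}\Big\|\le C\sqrt m\qquad\text{for all matrices $C_j$ with }\|C_j\|\le\pi_j.\tag{3.15}$$

The coefficient in the regression of $\varepsilon_t$ on $W_{t-1}$ is $\Theta+JG'$. By (3.14),
$$r_t=\varepsilon_t-\Theta W_{t-1}-\frac{2J}T\sum_jg_1'F^jg\,\zeta_t^{(j)}.$$
So (3.13), (3.15) and Lemma 3.5 give $\|Pr\|^2\le Cm$.

A unit vector in $\mathcal W$ has the form $w_t=u'W_{t-1}$ with $|u|=1$. By (3.14), (3.15) and Lemma 3.5,
$$\|Pw\|^2\le\frac{Cm}{T\gamma}\le\frac CR.$$
Fix $R$ so that this is at most $1/2$. Then $\|y+w\|^2\ge\|y\|^2/2$ for all $y\in\mathcal N$ and $w\in\mathcal W$. As $r$ is orthogonal to $\mathcal W$, it follows that
$$\|P_{\mathcal N+\mathcal W}\,r\|^2\le2\|Pr\|^2\le Cm\le C(n+x).\qquad∎$$

### 3.4. Proofs of results for likelihood ratio statistics

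*Proof of Theorem 2.1.* Fix $k=k_0+n$. Suppose first that $n+x\le cT$, so that $\delta_k\ge1/2$. In Lemma 3.6, the coordinates of $\varepsilon-r$ lie in $\mathcal H_{k_0}$. Hence $T\operatorname{tr}(\hat\Omega_{k_0}-\hat\Omega_k)\le\|P_{\mathcal H_k}r\|^2$. Together with Lemma 3.3 this gives
$$\mathsf{LR}(k_0,k)\le\frac{T\operatorname{tr}(\hat\Omega_{k_0}-\hat\Omega_k)}{\lambda_{\min}(\hat\Omega_k)}\le C(n+x).$$

If instead $n+x>cT$, then (3.3) gives $\hat\Omega_{k_0}\le CI$. Lemma 3.3 then gives $\mathsf{LR}(k_0,k)\le CT/\delta_k\le C(n+x)/\delta_k$.

Since $n+x\le2T$, the exceptional probability is at most $Ce^{-n-x}$ in both cases. Sum over $n$. ∎

For Theorem 2.2, return to the original time scale. The effective sample is $\mathcal T=\{K+1,\dots,N\}$, where $T\ge N/2$ for large $N$. Constants may now depend on the parameters and on the sample path. Write $u_N\preceq v_N$ if, almost surely, $|u_N|=\mathrm O(v_NN^\nu)$ for every $\nu>0$, uniformly in the other indices involved.

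Burkholder's inequality with high moments and the Borel–Cantelli lemma give
$$\max_{|t|\le2N}|\varepsilon_t|\preceq1,\qquad\sum_{t\in\mathcal J}\{\varepsilon_{t+i}\varepsilon_{t+j}'-1_{(i=j)}I\}\preceq\sqrt N,\tag{3.16}$$
over all intervals $\mathcal J\subset[1,N]$ and $|i|,|j|\le N$. Let $n_*=\lceil(\log N)^2\rceil$. Linear processes with geometrically decaying coefficients can be truncated after $n_*$ terms, with an error smaller than any power of $N$. Put $\gamma_j=\sum_{t\in\mathcal T}\varepsilon_t\varepsilon_{t-j}'$.

**Lemma 3.7.** *For each $\eta>0$ there is a constant $C_\eta$ such that, almost surely, for all large $N$,*
$$T^{-1}\sum_{j=1}^n|\gamma_j|^2\le(2+\eta)\log\log N+C_\eta n\qquad\text{for all }n\le4n_*.$$

*Proof.* Consider $2^i<N\le2^{i+1}$. For $p\times p$ matrices $\theta_j$ with $\sum_{j\le n}|\theta_j|^2=1$, put $z_t=\sum_j\theta_j\varepsilon_{t-j}$ and $M_t=\sum_{s=1}^t\varepsilon_s'z_s$. Then $M_N-M_K=\sum_j\operatorname{tr}(\theta_j'\gamma_j)$.

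Take a grid in $[0,2^{i+1}]$ with spacings between $\eta2^{i-1}$ and $\eta2^i$. By (3.16), for large $i$ and uniformly in $n,\theta$, one has $|z_t|\le2^{i/4}$ and $\sum_{t\in\mathcal J}|z_t|^2\le(1+\eta)|\mathcal J|$ for every grid interval $\mathcal J=(t_0,t_1]$.

For small $u$ it holds that $\mathsf Ee^{u'\varepsilon_t}\le e^{(1+\eta)|u|^2/2}$. Apply the maximal inequality to the resulting exponential supermartingale, with $z_t$ truncated at $2^{i/4}$. For $x=\mathrm O(i^2)$, the probability that the above bounds hold and
$$\max_{t\in\mathcal J}|M_t-M_{t_0}|>(1+\eta)(2|\mathcal J|x)^{1/2}$$
is at most $2e^{-x}$.

Take $x=(1+\eta)\log i+C_\eta n$, and let $\theta$ range over an $\eta$-net of the unit sphere with at most $(3/\eta)^{p^2n}$ points. For large $C_\eta$, these probabilities are summable over $\theta,\mathcal J,n,i$. Use the resulting bound for the smallest grid interval containing $\mathcal T$ and for its first cell. Since $T\ge2^{i-1}$, this gives $T^{-1}\sum_{j\le n}|\gamma_j|^2\le\{2+\mathrm O(\sqrt\eta)\}x$. As $\eta$ is arbitrary, the lemma follows. ∎

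Now split $S_t$ into blocks $U_t,V_t,W_t$, with eigenvalues inside, on and outside the unit circle. With $F,G$ as in (3.11), write, as in [14, 17],
$$W_t=Z_t+\mathbf W^tw,\qquad Z_t=\sum_{j\ge0}F^jG\varepsilon_{t+1+j},\qquad w=W_0-Z_0.$$
Let $\mathcal K$ be the smallest $\mathbf W$-invariant subspace containing $w$. Let $Z_t^\circ$ collect the coordinates of $Z_t$ in $\mathcal K^\perp$. These are also the coordinates of $W_t$ in $\mathcal K^\perp$. Define
$$\mathcal V=[V_{t-1}],\qquad\mathcal R=\{u'W_{t-1}:u\in\mathcal K\},\qquad\mathcal S=\mathcal V+\mathcal R.$$
The subspace $\mathcal K$ is random, but it is fixed along a sample path, and the arguments below are pathwise. Let $\varepsilon^{[j]}$ denote the series $\varepsilon_{t+j}$, $t\in\mathcal T$.

**Lemma 3.8.** *It holds that $\|P_{\mathcal S}\varepsilon^{[j]}\|\preceq1$ for $0\le j\le2n_*$, and $\|P_{\mathcal S}\varepsilon^{[-j]}\|\preceq N^{3/8}$ for $1\le j\le2n_*$.*

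*Proof.* Apply Lemma 3.4 with $m=\lceil3\log N\rceil$ and the Borel–Cantelli lemma. The truncation in the test vectors of type (a) is negligible by (3.16). Continuing $V_t$ backwards by its recursion if necessary, this gives
$$\|P_{\mathcal V}\varepsilon^{[j]}\|\preceq1,\qquad\|P_{[V_{t-j-1}]}\varepsilon^{[-j]}\|\preceq1\qquad(0\le j\le2n_*).\tag{3.17}$$
The test vectors of type (b) show that unit vectors in $\mathcal V$ have entries $\preceq N^{-1/2}$ in the second half of $\mathcal T$.

Let $y_t=u'V_{t-1}$ be a unit vector. Iterating the recursion for $V_t$ gives
$$y_t=u'\mathbf V^jV_{t-j-1}+\sum_{i<j}\psi_i'\varepsilon_{t-1-i},\qquad\psi_i'=u'\mathbf V^iB_V.\tag{3.18}$$
Take $l=\lfloor N^{1/4}\rfloor$ and form $\chi_l$ from the eigenvalues of $\mathbf V$. The filter $\chi_l(L^l)$ has bounded norm. It turns $y$ into a moving average of order at most $dl$ whose first coefficients are $\psi_0,\dots,\psi_{l-1}$. By (3.16), it follows that $\sum_{i<l}|\psi_i|^2\le C/N$.

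The sequence $\psi_i$ is a linear combination of the sequences $i^q\lambda^i$, where $q<d$ and $\lambda$ is an eigenvalue of $\mathbf V$. Since $|\lambda|=1$, the Gram matrix of the sequences $l^{-1/2}(i/l)^q\lambda^i$, $i<l$, has a positive definite limit. Hence the coefficients of the combination are $\mathrm O\{(Nl)^{-1/2}\}$, and $\psi_i\preceq N^{-5/8}$ for $i\le2n_*$. The sum in (3.18) therefore has norm $\preceq N^{-1/8}$. Combined with (3.17), this gives $\|P_{\mathcal V}\varepsilon^{[-j]}\|\preceq N^{3/8}$.

An element of $\mathcal R$ can be written as $y_t=\tilde u'F^{N-t}w+u'Z_{t-1}$, where $\tilde u\in\mathcal K$ and $|u|\le C\rho^N|\tilde u|$ for some $\rho<1$. The vectors $w,Fw,\dots,F^{d-1}w$ span $\mathcal K$, so $\|y\|\ge c|\tilde u|$ for large $N$. Thus, after increasing $\rho<1$, unit vectors in $\mathcal R$ satisfy $|y_t|\le C\rho^{N-t}$.

It follows that $\|P_{\mathcal R}\varepsilon^{[j]}\|\preceq1$ for $|j|\le2n_*$, and that $\mathcal R$ and $\mathcal V$ are asymptotically orthogonal. The bounds for $\mathcal V$ and $\mathcal R$ can therefore be added, up to a constant factor. ∎

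*Proof of Theorem 2.2.* For $n=k-k_0\ge\log N$, use Theorem 2.1 with $x=2\log N$ and the Borel–Cantelli lemma. Suppose therefore that $n<\log N$. By (3.1),
$$\mathcal S+[Z^\circ_{t-1}]\subset\mathcal H_{k_0},\qquad\mathcal H_k\subset\mathcal S+[Z_{t-1}^\circ]+[b_t],\qquad b_t=(\varepsilon_{t-1}',\dots,\varepsilon_{t-n}',U_{t-n-1}')'.$$
So $\mathsf{LR}(k_0,k)$ is at most the likelihood ratio statistic for $b_t$ in the regression of $\varepsilon_t$ on $\mathcal S$, $Z^\circ_{t-1}$ and $b_t$.

The series $U_t$ differs from a stationary solution by a geometrically decaying term. That term changes the inner products below by $\preceq1$, so $U_t$ can be treated as stationary. Population moments are computed with $\mathcal K$ held fixed. By the remark after (3.2), both $U_t$ and $Z_t^\circ$ have non-singular variance. Scale $U_t$ so that $\mathsf{Var}(b_t)=I$.

Since $\mathcal K$ is invariant, $Z_t^\circ$ satisfies a recursion with an invertible transition matrix. Hence $(\varepsilon_t,Z_{t-1}^\circ)$ is an invertible transformation of the independent pair $(\varepsilon_t,Z_t^\circ)$. The population residual of $\varepsilon_t$ on $Z^\circ_{t-1}$ thus has non-singular variance. Standardise it as
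$$e_t=\sum_{j\ge0}\alpha_j\varepsilon_{t+j},\qquad\mathsf{Var}(e_t)=I.$$
For $j\ge1$, the variable $e_{t-j}$ is a linear function of $\varepsilon_{t-j},\dots,\varepsilon_{t-1}$ and $Z^\circ_{t-1}$, all of which are uncorrelated with $e_t$. So $e_t$ is white noise, and the square matrix $\sum_j\alpha_je^{ij\omega}$ is unitary for all $\omega$.

By Lemma 3.8, partialling out $\mathcal S$ changes the sample products by $\preceq1$ within $(\varepsilon_t,Z_{t-1}^\circ)$, by $\preceq N^{3/4}$ within $b_t$, and by $\preceq N^{3/8}$ between the two groups. The two groups are uncorrelated, and by (3.16) all sample products are within $\preceq\sqrt N$ of their population values. Since $\dim b_t\preceq1$, partitioned inversion gives, uniformly in $n$,
$$\mathsf{LR}(k_0,k)^{1/2}\le\{1+\mathrm o(1)\}\,T^{-1/2}\Big|\sum_{t\in\mathcal T}e_tb_t'\Big|+\mathrm o(1).\tag{3.19}$$

The norm in (3.19) is the supremum of $\sum_te_t'\theta b_t$ over matrices $\theta$ with $|\theta|=1$. Write $\theta b_t=\sum_{i\ge1}\beta_i\varepsilon_{t-i}$, so that $\sum_i|\beta_i|^2=1$. Shifting the summation index gives, up to an error $\preceq1$,
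$$\sum_{t\in\mathcal T}e_t'\theta b_t=\sum_{h\le4n_*}\operatorname{tr}(c_h'\gamma_h),\qquad c_h=\sum_{i+j=h}\alpha_j'\beta_i.$$
Unitarity and Parseval's identity give $\sum_h|c_h|^2=1$. Also $|c_h|\le C\rho^{h-n}$ for $h>n$ and some $\rho<1$.

Use the Cauchy–Schwarz inequality for $h\le n+n_0$, the geometric bound for $h>n+n_0$, and Lemma 3.7 for both parts. For a large fixed $n_0$, the right side of (3.19) is eventually at most
$$(1+\eta)\{(2+\eta)\log\log N+C_\eta(n+n_0)\}^{1/2}.$$
As $\eta$ is arbitrary and $N/2\le T\le N$, the theorem follows. ∎

### 3.5. Proofs of results for information criteria

Under the conditions of Theorem 2.3 the roots are bounded by $\max(1,\bar a)$, so the above results apply. It remains to control under-estimation.

**Lemma 3.9.** *Suppose the conditions on the parameters in Theorem 2.3 hold, $1\le k_0\le K$ and $1\le x\le cT$. With probability at least $1-Ce^{-x}$,*
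$$\mathsf{LR}(k_0-1,k_0)\ge c\,a^2T-Cx.$$

*Proof.* Use Lemma 3.6 with $n=0$, and the notation of its proof. With $H=\Theta+JG'$,
$$X_t=r_t+\sum_lA_lX_{t-l}+\mu D_t+HW_{t-1}.\tag{3.20}$$
Write $W_t=\Lambda S_t$, where $\Lambda\mathbf S=\mathbf W\Lambda$, and let $\Lambda_j$ be the part of $\Lambda$ multiplying $X_{t-j+1}$. Then $\Lambda_1=B_W$. The $k_0$th block column of $\Lambda\mathbf S=\mathbf W\Lambda$ gives $B_WA_{k_0}=\mathbf W\Lambda_{k_0}$, so $\Lambda_{k_0}=-GA_{k_0}$. The total coefficient of $X_{t-k_0}$ in (3.20) is therefore
$$\tilde A=(I-HG)A_{k_0}.$$

From $\sum_tr_tr_t'=J-HH'$ it follows that
$$(I-HG)J=\sum_tr_tr_t'+H\Theta'.$$
By Lemma 3.3, the first term is at least $T\hat\Omega_{k_0}\ge cTI$. By (3.13) and $HH'\le J\le2TI$, the second has norm at most $C\sqrt{Tx}$. For $x/T$ small, the singular values of $I-HG$ are thus bounded below, and $\|\tilde A\|\ge ca$. If $W_t$ is empty, then simply $\tilde A=A_{k_0}$.

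Let $\Pi=P_{\mathcal H_{k_0}}-P_{\mathcal H_{k_0-1}}$. In (3.2), the coefficients of $A(z)$ and $\chi(z)$ are bounded and $\chi(0)=1$. Hence $|c_{k_0}|\le C|v|$. By (3.4), the Gram matrix of $\Pi X_{t-k_0}$ is then at least $cTI$. Applying $\Pi$ to (3.20) gives
$$\|\Pi X\|\ge ca\sqrt T-\|\Pi r\|\ge ca\sqrt T-C\sqrt x.$$
Finally, $\|\Pi X\|^2=T\operatorname{tr}(\hat\Omega_{k_0-1}-\hat\Omega_{k_0})$ and $\hat\Omega_{k_0}\le2I$. So $\mathsf{LR}(k_0-1,k_0)\ge T\log\{1+\|\Pi X\|^2/(2T)\}$. Since $a\le\bar a$, the lemma follows. ∎

*Proof of Theorem 2.3.* Take $x=c_1f(T)$ with $c_1$ small. For suitable constants, the conditions on $f(T)$ ensure that $1\le x\le cT$ and that $T-pK$ is large, so Theorem 2.1 and Lemma 3.9 apply.

If $\hat k=k_0+n$ with $n\ge1$, then $\mathsf{LR}(k_0,\hat k)\ge nf(T)$. On the event of Theorem 2.1 this is impossible, as the following two cases show.

- If $\delta_{k_0+n}\ge1/2$, the statistic is at most $2C\{n+c_1f(T)\}<nf(T)$.
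- If $\delta_{k_0+n}<1/2$, then $n\ge cT\ge cx$, and the statistic is at most $Cn/\delta_K<nf(T)$.

If $\hat k<k_0$, then $\mathsf{LR}(k_0-1,k_0)\le\mathsf{LR}(\hat k,k_0)\le k_0f(T)$. On the event of Lemma 3.9 this contradicts $f(T)\le ca^2T$, provided $c$ is small. The two exceptional events have total probability at most $Ce^{-x}$. ∎

*Proof of Theorem 2.4.* The assumptions imply $f(T)\to\infty$ and $T-pK\to\infty$. Part (i) follows from Theorem 2.3.

For (ii), Lemma 3.9 with $x=2\log N$ and the Borel–Cantelli lemma show that $\hat k\ge k_0$ eventually, since $f(T)=\mathrm o(T)$. Choose $\eta>0$ with $f(T)\ge(2+2\eta)\log\log T$ for large $T$. By Theorem 2.2, almost surely, for large $N$ and all $k_0<k\le K$,
$$\frac{\mathsf{LR}(k_0,k)}{(k-k_0)f(T)}\le\frac{2+\eta}{2+2\eta}+\frac{C'}{\delta_Kf(T)}<1.$$
Hence $\hat k\le k_0$ eventually. ∎
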